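\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\re}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Ncl}{N_{\rm cl}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cG}{{\mathcal G}}

\begin{document}
\title[Oscillating decaying potentials: a short proof]{A short proof of the
eigenvalue asymptotics for oscillating decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Raikov's theorems on the accumulation of the negative
eigenvalues of $-\Delta+\eta W$ in $L^2(\re^d)$, $d\geq 1$, where $\eta$
oscillates and $W$ decays slowly. All cases follow from one comparison
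inequality for counting functions, which rests on the Poincar\'e inequality on
a cube. The argument also removes several of the original hypotheses.
\end{abstract}

\maketitle

{\bf AMS Mathematics Subject Classification:} 35P20, 35J10, 81Q10\\

{\bf Keywords:} eigenvalue counting function, oscillating potentials,
Poincar\'e inequality

\section{Introduction}\label{s1}

Let $V:\re^d\to\re$, $d\geq1$, be bounded and tend to zero at infinity. For
$E\leq0$, denote by $N(E;V)$ the total multiplicity of the spectrum of
$-\Delta+V$ in $(-\infty,E)$. This note concerns the behaviour of
$N(E;\eta W)$ as $E\uparrow0$, where $\eta$ is a bounded oscillating function
with mean value $\eta_0$, and $W$ decays like $|x|^{-\rho}$, $0<\rho\leq2$.

In one dimension the problem has a long history. The critical coupling for
$x^{-1}\sin x$ goes back to oscillation theory (see \cite{Wi}, and also
\cite{DHS}), and Klaus \cite{Kl} studied the counting function for potentials
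such as $-(1+x)^{-\rho}(a+b\sin x)$. In arbitrary dimension, Raikov
\cite[Theorems 3.1 and 3.2]{Ra} showed that the asymptotics are governed by
the potential $\eta_0W$ if $\eta_0\neq0$. If $\eta_0=0$ and $\rho\leq1$, they
are governed by $-\psi_0W^2$, where $\Delta\varphi=\eta$ and $\psi_0$ is the
mean value of $|\nabla\varphi|^2$. More recently, Read \cite{Re} obtained
sharper results for radial oscillations of critical size. The only proof of
Raikov's theorems that we know of is the original one.

That proof starts from the substitution $u=e^{\varphi W}v$. The resulting
weight is removed by bracketing, with the help of a lemma comparing Neumann and
Dirichlet problems in exterior domains. The remainder potentials are then split
off and their eigenvalues are counted separately. For the second theorem the
procedure is run again on $|\nabla\varphi|^2$ and, if $\rho=1$, on each
$\partial_j\varphi$, which requires up to $d+1$ further Poisson equations to be
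solvable.

We replace everything that follows the substitution by one observation. By the
Poincar\'e inequality, a potential whose averages over large distant cubes are
small is a small perturbation on a subspace of finite codimension
(Lemma~\ref{l1}). Oscillating terms, rapidly decaying terms and cut-off errors
are all of this kind, so they can be discarded together. When $\eta_0W$ is the
effective potential, not even the substitution is needed.

The substitution is taken from \cite{Ra}; representations of this type were
used for oscillating potentials by Combescure and Ginibre \cite{CG}, and also
in \cite{Re}. Working modulo finitely many conditions on cubes is a standard
device (see \cite{BS}), and estimate \eqref{cube} below is a local counterpart
of the integration by parts estimates in \cite{CG,DHS}. Our contribution is the
way in which these tools are combined.

Section~\ref{s2} recalls the classical results on non oscillating potentials
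which are the starting point both here and in \cite{Ra}. The theorems are
stated in Section~\ref{s3} and proved in Section~\ref{s4}.

\section{Auxiliary Results}\label{s2}

All potentials are real and measurable. We put $\jx=(1+|x|^2)^{1/2}$ and
$t_-=\max\{-t,0\}$, and $A\asymp B$ means that $A/B$ stays between two positive
constants. The class $\cS_{m,\rho}$ consists of the real $W\in C^m(\re^d)$ with
$|D^\alpha W|\leq C\jx^{-\rho-|\alpha|}$ for $|\alpha|\leq m$. By the
variational principle, $N(E;V)$ is the supremum of the dimensions of the
subspaces of ${\rm H}^1(\re^d)$ on which the form
$$
q_{E,V}[u]:=\int_{\re^d}\big(|\nabla u|^2+(|E|+V)|u|^2\big)\,dx,\qquad E\leq0,
$$
is negative definite.

\begin{proposition}\label{p1}
{\rm (\cite[Theorem XIII.12]{RS} for $d\geq3$, \cite{CKMW} for $d\leq2$)}
If $\sigma>2$ and $C>0$, then $N(0;-C\jx^{-\sigma})<\infty$.
\end{proposition}

For slower decay one uses the phase space volume
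$$
\Ncl(E;U):=\frac{\tau_d}{(2\pi)^d}\int_{\re^d}(U-E)_-^{d/2}\,dx,
$$
where $\tau_d$ is the volume of the unit ball.

\begin{proposition}\label{p2}
{\rm (\cite[Theorem XIII.82]{RS})}
Let $0<\sigma<2$, $U\in\cS_{1,\sigma}$, and $U\leq-c\jx^{-\sigma}$ on $\re^d$
with some $c>0$. Then, with $\kappa:=d/2-d/\sigma<0$,
$$
N(E;U)=\Ncl(E;U)(1+o(1))\asymp|E|^{\kappa},\qquad E\uparrow0.
$$
\end{proposition}

{\em Remark}: Let $0<\sigma<2$ and $|U|,|U'|\leq C\jx^{-\sigma}$. If
$|U-U'|\leq\eps\jx^{-\sigma}$ outside a compact set, then
\begin{equation}\label{cont}
\limsup_{E\uparrow0}|E|^{-\kappa}\,|\Ncl(E;U)-\Ncl(E;U')|\leq C'\sqrt\eps,
\end{equation}
where $C'$ depends only on $C,d,\sigma$. Indeed, the compact set contributes
$O(1)$, and both integrands vanish for $|x|>(C/|E|)^{1/\sigma}$. Elsewhere they
differ by at most a constant times $\sqrt\eps\,|x|^{-\sigma d/2}$, because
$a^{d/2}-b^{d/2}\leq d(a-b)^{1/2}a^{(d-1)/2}$ for $a\geq b\geq0$.\\

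In the critical case we assume that, for a bounded measurable
$L:{\mathbb S}^{d-1}\to\re$,
\begin{equation}\label{lim}
\lim_{t\to\infty}t^2U(t\omega)=L(\omega)\quad\text{uniformly in }
\omega\in{\mathbb S}^{d-1}.
\end{equation}
Let $\lambda_1(L)\leq\lambda_2(L)\leq\dots$ be the eigenvalues of
$-\Delta_{{\mathbb S}^{d-1}}+L$; for $d=1$ these are the two numbers $L(\pm1)$.
Put
$$
{\mathcal C}_d(L):=\frac1{2\pi}\sum_j
\Big(\lambda_j(L)+\frac{(d-2)^2}4\Big)_-^{1/2}.
$$

\begin{proposition}\label{p3}
{\rm (cf.\ \cite{KS,HM})} If $U$ is bounded and satisfies \eqref{lim}, then
$N(E;U)/|\ln|E||\to{\mathcal C}_d(L)$ as $E\uparrow0$. If
$\lambda_1(L)>-(d-2)^2/4$, then $N(0;U)<\infty$.
\end{proposition}

This is quoted as known in \cite{Ra}. Since the hypotheses in \cite{KS,HM} are
somewhat narrower, we include the usual argument.

\begin{proof}
Put $a=(d-2)/2$, $\mu_j=\lambda_j(L)+a^2$ and $|E|=e^{-2T}$. Given $\delta>0$,
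take $R$ such that $U$ lies between $(L\pm\delta)|x|^{-2}$ for $|x|\geq R$, and
impose Dirichlet or Neumann conditions on $|x|=R$. The ball contributes $O(1)$
eigenvalues. Outside it, write $u=|x|^{-a}\sum_jy_j(\ln|x|)Y_j(x/|x|)$, where
the $Y_j$ are the orthonormal angular eigenfunctions. The two comparison forms
become the sums over $j$ of
$$
\int_{\ln R}^\infty\big(|y_j'|^2+(\mu_j\pm\delta+e^{2(t-T)})|y_j|^2\big)\,dt
+a|y_j(\ln R)|^2 .
$$
Only finitely many $j$ matter, since $a\geq0$ and $\mu_j\to\infty$ if $d\geq2$.
For each of them, a change of the boundary term or condition alters the count
by at most one. For a large $s$ independent of $T$, we have
$e^{2(t-T)}\leq\delta$ if $t\leq T-s$, and $e^{2(t-T)}\geq|\mu_1|+\delta$ if
$t\geq T+s$. Comparison with constant potentials on $(\ln R,T\mp s)$ gives
$$
\frac T\pi\sum_j(\mu_j+2\delta)_-^{1/2}-O(1)\leq N(E;U)\leq
\frac T\pi\sum_j(\mu_j-\delta)_-^{1/2}+O(1).
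$$
Let $\delta\to0$ for the first claim, and take $\delta<\mu_1$ for the second.
\end{proof}

\section{Main Results}\label{s3}

Let $Q(x,\ell):=x+(0,\ell)^d$, and let $f_Q$ denote the average of $f$ over a
cube $Q$. We write $f\in\cM$ if $f:\re^d\to\re$ is bounded and measurable, and
there is a number $f_0$, its {\em mean value}, such that
$$
\lim_{\ell\to\infty}\ \sup_{x\in\re^d}|f_{Q(x,\ell)}-f_0|=0.
$$
Let $C^m_{\rm b}$ be the space of real $C^m$ functions bounded together with
their derivatives up to order $m$. If $g\in C^1_{\rm b}$, then integration in
$x_j$ gives $|(\partial_jg)_{Q(x,\ell)}|\leq2\ell^{-1}\sup|g|$. Hence
\begin{equation}\label{der}
\partial_jg\in\cM,\qquad(\partial_jg)_0=0.
\end{equation}
Following \cite{Ra}, we call $\eta$ {\em admissible} if
$\eta=\eta_0+\Delta\varphi$ with $\eta_0\in\re$ and $\varphi\in C^2_{\rm b}$.
By \eqref{der}, such an $\eta$ belongs to $\cM$ and has mean value $\eta_0$.

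\begin{theorem}\label{t1}
Let $d\geq1$, $0<\rho\leq2$, $W\in\cS_{1,\rho}$, and $\eta\in\cM$.\\
{\rm (i)} Suppose that $\rho<2$, and that $W\leq-c|x|^{-\rho}$ for some $c>0$
and all large $|x|$. If $\eta_0>0$, then
$$
N(E;\eta W)=\Ncl(E;\eta_0W)(1+o(1))\asymp|E|^{d(\frac12-\frac1\rho)},
\qquad E\uparrow0.
$$
If $\eta_0<0$, then $N(0;\eta W)<\infty$.\\
{\rm (ii)} Suppose that $W\in\cS_{2,\rho}$, and that $\eta$ is admissible with
$\eta_0=0$. Then, as $E\uparrow0$,
$$
N(E;\eta W)=
\begin{cases}
O\big(|E|^{\frac d2(1-\frac1\rho)}\big),&0<\rho<1,\\
O(|\ln|E||),&\rho=1,\\
O(1),&1<\rho\leq2.
\end{cases}
$$
{\rm (iii)} Suppose that $\rho=2$, and that $t^2W(t\omega)\to L(\omega)$
uniformly on ${\mathbb S}^{d-1}$ as $t\to\infty$. Then
$$
\lim_{E\uparrow0}\frac{N(E;\eta W)}{|\ln|E||}={\mathcal C}_d(\eta_0L),
$$
and $N(0;\eta W)<\infty$ whenever $\lambda_1(\eta_0L)>-(d-2)^2/4$.
\end{theorem}

\begin{theorem}\label{t2}
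Let $d\geq1$, $0<\rho\leq1$, and $W\in\cS_{2,\rho}$. Let $\eta=\Delta\varphi$
with $\varphi\in C^2_{\rm b}$, and assume that $\psi:=|\nabla\varphi|^2$
belongs to $\cM$ and has mean value $\psi_0>0$.\\
{\rm (i)} Suppose that $\rho<1$, and that $W^2\geq c|x|^{-2\rho}$ for some
$c>0$ and all large $|x|$. Then
$$
N(E;\eta W)=\Ncl(E;-\psi_0W^2)(1+o(1))\asymp|E|^{\frac d2(1-\frac1\rho)},
\qquad E\uparrow0.
$$
{\rm (ii)} Suppose that $\rho=1$, and that
$t^2W(t\omega)^2\to{\mathcal L}(\omega)$ uniformly on ${\mathbb S}^{d-1}$ as
$t\to\infty$. Then
$$
\lim_{E\uparrow0}\frac{N(E;\eta W)}{|\ln|E||}
={\mathcal C}_d(-\psi_0{\mathcal L}),
$$
and $N(0;\eta W)<\infty$ whenever $\lambda_1(-\psi_0{\mathcal L})>-(d-2)^2/4$.
\end{theorem}

{\em Remarks}: (i) These statements contain Theorems 3.1 and 3.2 of \cite{Ra}.
There, $\eta$ is admissible and $W\in\cS_{2,\rho}$ throughout, and $\psi$ is
admissible in the second theorem. For $\rho=1$, the second theorem of \cite{Ra}
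also requires $W\in\cS_{3,1}$ and the admissibility of every
$\partial_j\varphi$.\\
(ii) Let $\eta=\sum_n\eta_ne^{i\xi_n\cdot x}$ be real, with distinct
$\xi_n\neq0$ and $0<\sum_n|\eta_n|(1+|\xi_n|^{-2})<\infty$. As pointed out in
\cite{Ra}, the small differences $\xi_m-\xi_n$ are an obstacle to the
admissibility of $\psi$. They play no role here. With
$\varphi=-\sum_n\eta_n|\xi_n|^{-2}e^{i\xi_n\cdot x}$, the function $\psi$ is a
uniform limit of trigonometric polynomials. Hence $\psi\in\cM$ and
$\psi_0=\sum_n|\eta_n|^2|\xi_n|^{-2}>0$, so Theorem~\ref{t2} applies to every
such $\eta$.

\section{Proofs of the Main Results}\label{s4}

{\bf 4.1.} We begin with the class of terms that will be discarded. Fix
$\sigma>0$ and put $w:=\jx^{-\sigma}$. Call a potential $r$ {\em negligible} if
$|r|\leq Cw$ and
\begin{equation}\label{neg}
\lim_{\ell\to\infty}\ \limsup_{|x|\to\infty}\,|x|^\sigma|r_{Q(x,\ell)}|=0.
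\end{equation}
The negligible potentials form a vector space, which contains
\begin{itemize}
\item[(a)] every bounded $r$ with $r=o(|x|^{-\sigma})$ at infinity;
\item[(b)] every product $r=(f-f_0)g$ with $f\in\cM$ and $g\in\cS_{1,\sigma}$.
\end{itemize}
The first claim is clear. For the second, fix $\ell$ and note that
$g=g(x)+O(|x|^{-\sigma-1})$ on $Q=Q(x,\ell)$, whence
$r_Q=(f_Q-f_0)g(x)+O(|x|^{-\sigma-1})$.

\begin{lemma}\label{l1}
If $r$ is negligible and $\delta>0$, then there is a subspace
$\cG\subset{\rm H}^1(\re^d)$ of finite codimension such that
$$
\Big|\int_{\re^d}r|v|^2\,dx\Big|\leq
\delta\int_{\re^d}\big(|\nabla v|^2+w|v|^2\big)\,dx,\qquad v\in\cG.
$$
\end{lemma}

\begin{proof}
Choose $\ell$ for which the upper limit in \eqref{neg} is less than $\delta$,
and tile $\re^d$ by cubes $Q$ of side $\ell$. Writing $\|\cdot\|$ for the norm
of $L^2(Q)$, we have $\|v_Q\|\leq\|v\|$ and the Poincar\'e inequality
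$\|v-v_Q\|\leq(\ell/\pi)\|\nabla v\|$. Splitting $|v|^2$ into $|v_Q|^2$ and
$|v|^2-|v_Q|^2$, we get
\begin{equation}\label{cube}
\begin{aligned}
\Big|\int_Qr|v|^2\,dx\Big|
&\leq|r_Q|\,\|v\|^2+2\sup_Q|r|\;\|v\|\,\|v-v_Q\|\\
&\leq\delta\|\nabla v\|^2
+\Big(|r_Q|+\ell^2\delta^{-1}\sup_Qr^2\Big)\|v\|^2.
\end{aligned}
\end{equation}
Since $r^2=o(w)$ at infinity, the last bracket is at most $\delta\inf_Qw$ for
all but finitely many $Q$. On each exceptional cube, require $v$ to be
orthogonal to the finitely many eigenfunctions of the Neumann Laplacian with
eigenvalues at most $\delta^{-1}\sup|r|$. On such a cube we then have
$\int_Q|r||v|^2\,dx\leq\delta\|\nabla v\|^2$. These conditions define $\cG$,
and summation over $Q$ finishes the proof.
\end{proof}

{\bf 4.2.} The following comparison covers every case of both theorems.

\begin{proposition}\label{key}
Let $V$ be bounded, $|U|\leq C_0w$, and $\Phi\in C^2_{\rm b}$, with $V$ and
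$\Phi$ tending to zero at infinity. Assume that
$$
r:=V-\Delta\Phi-|\nabla\Phi|^2-U
$$
is negligible. Then for each $\eps>0$ there is $K<\infty$ such that
\begin{equation}\label{comp}
N(E;U+\eps w)-K\leq N(E;V)\leq N(E;U-\eps w)+K,\qquad E\leq0.
\end{equation}
\end{proposition}

\begin{proof}
Take $\delta>0$ with $2\delta(C_0+1)\leq(1-2\delta)\eps$. Multiplying $\Phi$ by
a smooth cut-off which vanishes on a large ball and equals $1$ near infinity,
we may assume that $|e^{2\Phi}-1|\leq\delta$ on $\re^d$. This changes $r$ only
on a compact set, so $r$ remains negligible.

The map $v\mapsto e^\Phi v$ is a bijection of ${\rm H}^1(\re^d)$. Expanding
$|\nabla(e^\Phi v)|^2$ and integrating the cross term
$e^{2\Phi}\nabla\Phi\cdot\nabla|v|^2$ by parts, we find
\begin{align*}
q_{E,V}[e^\Phi v]
&=\int e^{2\Phi}\big(|\nabla v|^2+(|E|+U+r)|v|^2\big)\,dx\\
&=q_{E,U}[v]+\int(e^{2\Phi}-1)\big(|\nabla v|^2+|E||v|^2\big)\,dx
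+\int\tilde r|v|^2\,dx,
\end{align*}
where $\tilde r:=r+(e^{2\Phi}-1)(U+r)$ is negligible by (a). Let $\cG$ be the
subspace which Lemma~\ref{l1} provides for $\tilde r$ and $\delta$. It does not
depend on $E$. For $v\in\cG$,
\begin{align*}
\big|q_{E,V}[e^\Phi v]-q_{E,U}[v]\big|
&\leq2\delta\int\big(|\nabla v|^2+(|E|+w)|v|^2\big)\,dx\\
&\leq2\delta\,q_{E,U}[v]+2\delta(C_0+1)\int w|v|^2\,dx,
\end{align*}
and therefore
$$
(1-2\delta)\,q_{E,U-\eps w}[v]\leq q_{E,V}[e^\Phi v]\leq
(1+2\delta)\,q_{E,U+\eps w}[v].
$$
Intersecting a subspace with $\cG$ lowers its dimension by at most
$K:={\rm codim}\,\cG$, so the variational principle yields \eqref{comp}.
\end{proof}

\begin{corollary}\label{cor}
Assume the hypotheses of Proposition~\ref{key}.\\
{\rm (i)} If $\sigma<2$, $U\in\cS_{1,\sigma}$, and $U\leq-c|x|^{-\sigma}$ for
some $c>0$ and all large $|x|$, then
$N(E;V)=\Ncl(E;U)(1+o(1))\asymp|E|^{d/2-d/\sigma}$ as $E\uparrow0$.\\
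{\rm (ii)} If $\sigma=2$ and $U$ satisfies \eqref{lim}, then both conclusions
of Proposition~\ref{p3} hold with $N(\cdot\,;V)$ in place of $N(\cdot\,;U)$.
\end{corollary}

\begin{proof}
(i) Subtracting a large multiple of $\jx^{-\sigma-1}$ from $U$, we may assume
that $U\leq-cw$ everywhere. By (a), this keeps $r$ negligible, and by
\eqref{cont}, it changes $\Ncl(E;U)$ by $o(|E|^\kappa)$. Now
Proposition~\ref{p2} applies to $U$ and to $U\pm\eps w$ for $\eps<c$. Insert
the result in \eqref{comp}, use \eqref{cont}, and let $\eps\to0$.

(ii) Apply Proposition~\ref{p3} to $U\pm\eps w$ in \eqref{comp}, and note that
$\lambda_j(L\pm\eps)=\lambda_j(L)\pm\eps$. Let $\eps\to0$ for the limit, and
fix a small $\eps$ for the finiteness.
\end{proof}

{\bf 4.3.} We now prove parts (i) and (iii) of Theorem~\ref{t1}. Take
$$
V=\eta W,\qquad\Phi=0,\qquad U=\eta_0W,\qquad\sigma=\rho.
$$
Then $r=(\eta-\eta_0)W$ is negligible by (b). Corollary~\ref{cor} gives part
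(i) for $\eta_0>0$, as well as part (iii). If $\eta_0<0$ in part (i), then for
small $\eps$ we have $U-\eps w\geq0$ outside a compact set. Hence
$N(0;\eta W)<\infty$ by \eqref{comp} and Proposition~\ref{p1}.\\

{\bf 4.4.} It remains to prove Theorem~\ref{t1} (ii) and Theorem~\ref{t2}. In
both, $\eta=\Delta\varphi$ and $W\in\cS_{2,\rho}$. Take
$$
V=\eta W,\qquad\Phi=\varphi W,\qquad\sigma=\min\{2\rho,\rho+1\}.
$$
By the Leibniz rule,
\begin{align}
V-\Delta\Phi-|\nabla\Phi|^2
&=-2\nabla\varphi\cdot\nabla W-\varphi\Delta W
-|W\nabla\varphi+\varphi\nabla W|^2\notag\\
&=-|\nabla\varphi|^2W^2-2\nabla\varphi\cdot\nabla W+O(\jx^{-\sigma-1}).
\label{eff}
\end{align}

For Theorem~\ref{t1} (ii), let $U$ be the whole of \eqref{eff}. Then
$|U|\leq C_0w$ and $r=0$, so \eqref{comp} with $\eps=1$ gives
$$
N(E;\eta W)\leq N(E;-(C_0+1)\jx^{-\sigma})+K.
$$
If $\rho<1$, $\rho=1$, or $\rho>1$, then $\sigma=2\rho<2$, $\sigma=2$, or
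$\sigma>2$, and the claim follows from Proposition~\ref{p2}, \ref{p3}, or
\ref{p1} respectively.

For Theorem~\ref{t2} we have $\sigma=2\rho\leq\rho+1$, and we let
$U=-\psi_0W^2$. By \eqref{eff},
$$
r=-(\psi-\psi_0)W^2-2\sum_{j=1}^d\partial_j\varphi\;\partial_jW
+O(\jx^{-\sigma-1}).
$$
The functions $W^2$ and $\partial_jW$ belong to $\cS_{1,\sigma}$, and each
$\partial_j\varphi$ belongs to $\cM$ with mean value zero by \eqref{der}. Thus
$r$ is negligible by (a) and (b), and the two parts of Corollary~\ref{cor} are
the two parts of Theorem~\ref{t2}. \qed

\end{document}
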